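\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{Defi}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}
\def\Ab{\mathbb A}\def\Gm{{\mathbb G_m}}\def\HH{\mathbb H}
\def\PP{\mathbb P}\def\ZZ{\mathbb Z}\def\FF{\mathbb F}
\def\Gc{\mathcal G}\def\Oc{\mathcal O}\def\Sc{\mathcal S}
\def\gen{\mathfrak g}\def\rb{\mathbf r}\def\sbf{\mathbf s}
\def\on{\operatorname}
\def\lo{\on{lo}}\def\hi{\on{hi}}\def\rk{\on{rk}}
\def\Gr{\on{Gr}}\def\Spec{\on{Spec}}
\def\pf{\noindent{\sl Proof: }}

\title{Moduli of spectral sequences over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapranov and Routis showed that, over an algebraically closed field of characteristic $0$, spectral sequences with a given initial term are the points of a smooth projective variety. We define families of spectral sequences and prove that they have a fine moduli space, smooth and projective over $\ZZ$, with normal crossings boundary. The same holds for periodic and for self-dual spectral sequences, including characteristic $2$. The equation $D^2=0$ can also be removed. Spectral sequences of $N$-complexes, and those with any split reductive structure group, form smooth proper tame stacks over $\ZZ$, and we determine which of these are schemes. We compute the Betti numbers and characteristic numbers of the varieties of complete complexes.
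\end{abstract}

\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

\noindent{\bf A. Background and motivation.}
Complete collineations and complete quadrics are among the oldest smooth compactifications with normal crossings boundary. They can be described as iterated blowups \cite{Va}, as spaces of chains of linear relations \cite{Ne}, \cite{Th}, and as schemes over $\ZZ$ representing explicit functors \cite{La}, \cite{TK}.

Kapranov and Routis \cite{KR} extended the first description to complexes. Let $V$ be a $\ZZ$-graded vector space over an algebraically closed field of characteristic $0$. They blow up, one after another, the closures of the rank strata in the projectivized variety of complexes $\PP C(V)$. The result $\overline{\PP C}(V)$ is smooth and has normal crossings boundary. Its points correspond to the spectral sequences $(E_\nu,D^\nu)$ with $E_0=V$ that cannot be prolonged, each $D^\nu$ being nonzero and taken up to a scalar.

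This correspondence is a bijection of sets, and it does not say what a family of spectral sequences is. The self-dual analog, which should contain complete quadrics, and the enumerative invariants are raised as open directions in \cite[\S0D]{KR}. We treat these questions, and we show that the theorem needs neither the hypothesis on the ground field nor, if one allows stacks, the equation $D^2=0$.

\vskip .2cm
\noindent{\bf B. Summary of results.}
Let $X$ be a noetherian scheme, for instance $\Spec\ZZ$. Let $V$ be a vector bundle on $X$, graded by $A=\ZZ/m$ with $m\geq0$. We consider spectral sequences of three kinds, defined in \S\ref{sec:pages}:
\begin{enumerate}
\item[(I)] Those of $N$-complexes, $N\geq2$. The initial differential has degree $1$ and satisfies $D^N=0$. For $A=\ZZ$ and large $N$ it is an arbitrary sequence of linear maps.
\item[(II)] Those of self-dual complexes, with any choice of signs.
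\item[(III)] Those with structure group a split reductive group $G$ over $\ZZ$.
\end{enumerate}
We refer to (I) with $N=2$, together with (II), as the {\em case of complexes}. A spectral sequence has a discrete type $\lambda$, which is a Jordan type, a vector of ranks, or a dominant coweight. Let $C^\circ_\lambda$ be the stratum of initial differentials of type $\lambda\neq0$. In \S\ref{sec:families} we define the stack $\Sc_\lambda$ of families of spectral sequences of type $\lambda$. We prove:
\begin{enumerate}
\item[(1)] $\Sc_\lambda$ is a smooth proper tame stack over $X$ with projective coarse space. Its points over any field are the equivalence classes of spectral sequences.
\item[(2)] $\PP C^\circ_\lambda$ is the complement in $\Sc_\lambda$ of a relative divisor with simple normal crossings.
\item[(3)] $\Sc_\lambda$ is the strict transform of the closure of $\PP C^\circ_\lambda$ under successive weighted blowups of the lower strata. For complexes these are ordinary blowups. Every intermediate blowup is itself a moduli stack.
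\item[(4)] $\Sc_\lambda$ is a scheme in case (II). In case (I) it is a scheme exactly when $D^2=0$ on $C^\circ_\lambda$, and in case (III) exactly when $\langle\alpha,\lambda\rangle\leq2$ for all roots $\alpha$.
\end{enumerate}
See Proposition \ref{prop:points} and Theorems \ref{thm:main} and \ref{thm:scheme}. The theorem of \cite{KR} is case (I) with $N=2$ and $A=\ZZ$, in characteristic $0$ (Corollary \ref{cor:KR}).

In \S\ref{sec:enum} we show that the reduction modulo $p$ of an integral complex, viewed as a point of $\Sc_\lambda$, is its Bockstein spectral sequence. We then find the Betti numbers for complexes with or without duality, and the characteristic numbers of $\overline{\PP C}(V)$.

\vskip .2cm
\noindent{\bf C. Phenomena behind the results.}
The terms of a spectral sequence have different dimensions, but the graph of each differential, lifted to $V\oplus V$, has dimension $\dim V$. So all the pages are points of one projective scheme $Q$. It is a subscheme of the affine Grassmannian, and it contains the differentials by Lusztig's embedding \cite{Lu}. Scaling a differential is loop rotation. As the scalar tends to $0$ a page tends to its underlying space, and as it tends to $\infty$ the page tends to its cohomology. A spectral sequence is therefore a broken $\Gm$-orbit.

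For collineations and quadrics this picture is due to Neretin \cite{Ne} and Thaddeus \cite{Th}. Towers of blowups for Chow quotients by $\mathbb C^*$ are studied in \cite{ORSW}. The result closest in spirit to ours is that of Knutson \cite{Kn}: broken orbits of a regular coweight in a complex Richardson variety form a smooth orbifold with normal crossings boundary. His proof uses stable maps to the smooth ambient variety $G/P$.

We work directly with the singular scheme $Q$, over any base. Orbits are allowed to break by means of the equivariant hyperbolas of Drinfeld and Gaitsgory \cite{DG}. The self-similarity of varieties of complexes found in \cite{KR} then takes the following form: modulo a unipotent group, passing from a hyperbola to the next page is a smooth morphism.

\vskip .2cm
\noindent{\bf D. Future directions.}
We do not construct a theory of self-dual $N$-complexes for $N\geq3$; case (III) for orthogonal and symplectic groups concerns self-dual lattices instead. The enumerative invariants of the stacks $\Sc_\lambda$ outside the case of complexes, and the characteristic numbers in case (II), are also not computed here.

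\section{Schemes of pages}\label{sec:pages}

\paragraph{A. The general setting.}
A function $f$ on a $\Gm$-scheme has {\em degree} $w$ if $f(a\cdot p)=a^wf(p)$. Projective bundles parametrize lines.

Let $W=\bigoplus_{w\geq0}W_w$ be a vector bundle on $X$, with $a\in\Gm$ acting on $W_w$ by $a^w$, and with $\rk W_0=1$. A {\em scheme of pages} is a closed $\Gm$-stable subscheme $Q\subset\PP(W)$ containing the section $o=\PP(W_0)$. For a point $p=[\sum p_w]$ over a field, let $\lo(p)$ and $\hi(p)$ be the least and the greatest $w$ with $p_w\neq0$. Put
\[
E(p)=\lim_{a\to0}a\cdot p=[p_{\lo(p)}],\qquad
H(p)=\lim_{a\to\infty}a\cdot p=[p_{\hi(p)}].
\]

\begin{Defi}\label{def:SS}
A spectral sequence in $Q$ over a field is a sequence of points $p^0,\dots,p^k$, none fixed by $\Gm$, with $E(p^0)=o$ and $E(p^{\nu+1})=H(p^\nu)$. Two spectral sequences are equivalent if they differ by scaling the $p^\nu$ separately.
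\end{Defi}

A {\em chart of level $j$} is an open set $\Omega=\{\ell(p_j)\neq0\}\subset Q$, where $\ell$ is a linear form on $W_j$ over an affine open subset of $X$. It is affine and $\Gm$-stable. Define locally closed subschemes of $Q$ by
\[
Q_j^+=\{p_j\neq0,\ p_w=0\text{ for }w<j\},\qquad
Q_j^-=\{p_j\neq0,\ p_w=0\text{ for }w>j\}.
\]
In a chart of level $j$ they are cut out by the functions of negative, resp.\ positive degree. It follows that the points of $Q^+=\coprod Q_j^+$, with values in any scheme, are the points of $Q$ whose orbit map extends to $a=0$. The same holds for $Q^-=\coprod Q^-_j$ and $a=\infty$. The open subscheme $C=Q_0^+$ is a cone with vertex $o$, and we put $\PP C=[(C-o)/\Gm]$.

In each example below the fixed locus is a disjoint union of open and closed parts $F_\lambda$, labelled by {\em types}. The type $0$ is that of $o$. Each $F_\lambda$ lies in one $\PP(W_l)$, and we call $l=|\lambda|$ its {\em level}. Let $Q^-_\lambda\subset Q^-$ be the part with limit in $F_\lambda$, and put $C^\circ_\lambda=C\cap Q^-_\lambda$. The type of a page $p$ is that of $H(p)$. The type of a spectral sequence is that of its last page.

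\paragraph{B. $N$-complexes (case I).}
Grade $V[z]$ by $A$, with $z$ in degree $1$. A page is a graded $\Oc[z]$-submodule
\[
z^NV[z]\subset\Lambda\subset V[z]
\]
such that $M=V[z]/\Lambda$ is locally isomorphic to $V$ as a graded $\Oc$-module. Put $a\cdot\Lambda=\{f(z/a):f\in\Lambda\}$. The Pl\"ucker embedding makes these into a scheme of pages with $o=zV[z]$.

The cone $C$ is the locus where $V\to M$ is an isomorphism. So it is the scheme of maps $D$ of degree $1$ with $D^N=0$, embedded by $D\mapsto(z-D)V[z]$, and $a\cdot D=aD$.

Over a field, $E(\Lambda)$ is spanned by the highest terms of the elements of $\Lambda$. The module $H(\Lambda)$ is spanned by their lowest terms, and is the kernel of $V[z]\to\bigoplus z^iM/z^{i+1}M$. The type is the isomorphism class of the graded module $M$. For a fixed page $\bigoplus z^iV_i$ it is determined by the graded ranks of the flag $V_0\subset V_1\subset\cdots$, so it is locally constant on the fixed locus. The geometric fibers of the $C^\circ_\lambda$ are the conjugacy classes of $D$.

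\paragraph{C. Complexes and linear relations.}
Let $N=2$ and $n_i=\rk V^i$. Replace $\Lambda$ by
\[
\Gamma=\{(x,y)\in V\oplus V: zx-y\in\Lambda\}.
\]
A page becomes a sum $\Gamma$ of subbundles $\Gamma^i\subset V^i\oplus V^{i+1}$ of ranks $n_i$ such that
\[
(x,y)\in\Gamma\ \Longrightarrow\ (y,0)\in\Gamma.
\]
The group $\Gm$ scales $y$, and a differential corresponds to its graph.

Over a field, let $Z$ and $B'$ be the images of the two projections of $\Gamma$, and put $B=\{y:(0,y)\in\Gamma\}$ and $Z'=\{x:(x,0)\in\Gamma\}$. Then $B\subset B'\subset Z'\subset Z$, and $\Gamma$ is the preimage of the graph of a differential on $Z/B$ with cohomology $Z'/B'$. We have
\[
E(\Gamma)=Z\oplus B,\quad H(\Gamma)=Z'\oplus B',\quad
\lo(\Gamma)=\dim B,\quad\hi(\Gamma)=\dim B'.
\]
Conversely, each term $Z/B$ of an ordinary spectral sequence with $E_0=V$ satisfies $\dim Z^i+\dim B^{i+1}=n_i$, so it defines a page. Thus Definition \ref{def:SS} gives the usual spectral sequences with nonzero differentials. The type is the vector $\rb$ with $r_i=\sum_\nu\rk D^\nu_i$, and its level is $|\rb|=\sum r_i$. The scheme $F_\rb$ parametrizes graded flags $B\subset Z\subset V$ with $\rk B^{i+1}=\rk V^i/Z^i=r_i$.

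\paragraph{D. Self-dual complexes (case II).}
A {\em duality} on $V$ consists of an element $c\in A$, signs $\epsilon_i=\epsilon_{c-i}$ and $\eta_i=\eta_{c-1-i}$, and perfect pairings $V^i\otimes V^{c-i}\to\Oc_X$ with $\langle x,y\rangle=\epsilon_i\langle y,x\rangle$. If $2i=c$, we require the pairing on $V^i$ to be alternating when $\epsilon_i=-$, and to be the polar form of a given quadratic form when $\epsilon_i=+$. A graded subsheaf is {\em isotropic} if the pairings and these quadratic forms vanish on it.

A page $\Gamma$ is {\em self-dual} if the image of its second projection is isotropic and, for $(x,y)\in\Gamma^i$ and $(x',y')\in\Gamma^{c-1-i}$,
\begin{equation}\label{eq:sd}
\langle x,y'\rangle=\eta_i\langle x',y\rangle,\qquad
\langle x,y\rangle=0\ \text{ if }2i=c-1\text{ and }\eta_i=-.
\end{equation}
When $2$ is invertible, the first identity implies the other conditions. A differential is self-dual if its graph is. We take for $Q$ the closed subscheme of self-dual pages.

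Over a field \eqref{eq:sd} gives $Z\perp B$, so $Z=B^\perp$ by dimension. Hence $Z/B$ inherits a duality, and $\Gamma$ is self-dual exactly when the differential on $Z/B$ is. So we obtain the self-dual spectral sequences. Types are again vectors $\rb$. Now $F_\rb$ parametrizes isotropic graded subbundles $B$ of given ranks. It is a product of flag bundles and isotropic Grassmannians, and is smooth over $X$.

For example, $V=V^0\oplus V^1$ with $A=\ZZ$ and $c=1$ gives complete symmetric or alternating bilinear forms, according to the sign $\eta_0$.

\paragraph{E. Reductive groups (case III).}
Let $X=\Spec\ZZ$, and fix a closed embedding $G\subset GL(V)$ of a split reductive group. Let $\Gr=LG/L^+G$ be the affine Grassmannian, with base point $o$ and with $\Gm$ acting by $g(z)\mapsto g(z/a)$. Put $L^{--}G(R)=\on{Ker}(G(R[z^{-1}])\to G(R))$. We use the following standard facts; see \cite{Fa}, \cite{HLR}, \cite{RS}.
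\begin{enumerate}
\item[(G1)] $\Gr$ is closed in the ind-scheme of lattices in $V((z))$.
\item[(G2)] For each coweight $\mu$, the map $h\mapsto z^\mu h\,o$ identifies $L^{--}G$ with an open subset $U_\mu\subset\Gr$. These subsets cover $\Gr$.
\item[(G3)] The orbits $\Gr^\lambda=L^+G\,z^\lambda o$, for $\lambda$ dominant, are locally closed, smooth over $\ZZ$, and partition $\Gr$. The closure order on geometric fibers is dominance. The fiber of $\Gr^\lambda\to G z^\lambda o$ over $z^\lambda o$ is the product of the root subgroups of the $\gen_\alpha z^i$ with $1\leq i<\langle\alpha,\lambda\rangle$.
\end{enumerate}
Fix $b,b'\geq1$. Let $Q$ be the closed subscheme of the neutral component of $\Gr$ given by
\[
z^bV[[z]]\subset\Lambda\subset z^{-b'}V[[z]],
\]
with its Pl\"ucker embedding, the weights being shifted so that $o$ has weight $0$. Each $\Gr^\lambda$ is contained in $Q$ or disjoint from it. Since $H(g(z)z^\lambda o)=g(0)z^\lambda o$, the fixed points form the flag varieties $Gz^\lambda o$. The types are thus dominant elements of the coroot lattice, and each such element occurs for large $b,b'$. The cone $C$ is $Q\cap L^{--}G\,o$; an element of $L^{--}G$ takes the place of $1-D/z$.

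For $G=GL(V)$ and $(b,b')=(N-1,1)$, multiplication by $z$ identifies $Q$ with the scheme of part B for $A=0$.

\section{Charts in schemes of pages}\label{sec:charts}

From now on $Q$ is one of the schemes (I), (II), (III). Call an affine group scheme $\Gc$ over $X$, with an action of $\Gm$ by automorphisms, {\em contracted} if $\Oc(\Gc)$ is the sum of $\Oc_X$ and components of negative degree. Equivalently, $a\cdot g$ tends to $1$ as $a\to\infty$. The aim of this section is the following.

\begin{prop}\label{prop:trans}
(a) $Q^-$ is smooth over $X$.

(b) There is a smooth contracted group scheme $\Gc$, acting on $Q$ compatibly with $\Gm$, such that the action map $\Gc\times Q^+\to Q$ is smooth.
\end{prop}

Such a group preserves each $Q^-_\lambda$, because $(a\cdot g)(a\cdot p)$ and $a\cdot p$ have the same limit at $\infty$. We will use the following lemma several times.

\begin{lem}\label{lem:lift}
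Let $S'\to S$ be a smooth homomorphism of rings graded by an abelian group. Let $R$ be a graded $S'$-algebra and $J\subset R$ a graded ideal with $J^2=0$. Then every graded $S'$-homomorphism $S\to R/J$ lifts to a graded one $S\to R$.
\end{lem}

\pf Take any lift $\varphi$. For homogeneous $f$, let $\varphi_0(f)$ be the component of $\varphi(f)$ of degree $\deg f$. The other components lie in $J$, so their products vanish. Hence $\varphi_0$ is multiplicative, and it is the required lift. \qed

\paragraph{A. Proof for complexes.}
We may assume that $X$ is affine and the $V^i$ are free. Choose graded splittings $V=K\oplus K'=I\oplus I'$ with $\rk K^i+\rk I^{i+1}=n_i$. In case (II) we take $K=I^\perp$ and $K'=I'^\perp$. The pages complementary to $K'\oplus I'$ form a chart $\Omega$ of level $j=\rk I$. They have the form
\begin{equation}\label{eq:chart}
\Gamma=\{(x+\alpha x+\gamma y,\ y+\beta y+\delta x):x\in K,\ y\in I\},
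\end{equation}
where
\[
\alpha:K\to K',\quad\beta:I\to I',\quad\gamma:I\to K',\quad\delta:K\to I'.
\]
The matrix entries of $\alpha,\beta,\gamma,\delta$ have degrees $0,0,-1,1$. So $\Omega\cap Q_j^+=\{\gamma=0\}$ and $\Omega\cap Q_j^-=\{\delta=0\}$. These charts cover the fixed locus. Therefore they cover $Q$, and the $\Omega\cap Q_j^\pm$ cover $Q^\pm$.

Let $\Gc$ be the vector group of maps $\sigma:V\to V$ of degree $-1$ in $A$. In case (II) we require the pairs $(\sigma y,y)$ to satisfy \eqref{eq:sd}; then $\Gc$ is a sum of bundles of bilinear, symmetric and alternating forms. It acts by $(x,y)\mapsto(x+\sigma y,y)$. This fixes the second coordinate and the vectors $(x,0)$, and preserves \eqref{eq:sd}. So $\Gc$ acts on $Q$, and it is contracted.

Let $\Gc'\subset\Gc$ be the subbundle of maps that vanish on $I'$ and take values in $K'$. For $\Gamma\in\Omega$ we have $\gamma\in\Gc'$. In case (II) this follows from \eqref{eq:sd}, applied to the vectors \eqref{eq:chart} with $x=0$, because $K'\perp I'$. The group $\Gc'$ translates $\gamma$ and fixes $\alpha,\beta,\delta$. Hence its action gives an isomorphism
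\begin{equation}\label{eq:product}
\Gc'\times(\Omega\cap Q_j^+)\ \simeq\ \Omega.
\end{equation}
In particular $\Omega\cap Q_j^-$ is the product of $\Gc'$ with an open subset of some $F_\rb$, which proves (a). The smooth map $\Gc\times\Omega\to Q$ factors, by \eqref{eq:product}, through a smooth surjection onto $\Gc\times(\Omega\cap Q^+_j)$. This proves (b). \qed

\paragraph{B. Proof in case (III).}
(a) The orbits $\Gr^\lambda\subset Q$ are subschemes of $Q^-$ and cover it set-theoretically. In a geometric fiber,
\[
T_{z^\lambda o}\Gr=\gen((z))/\on{Ad}(z^\lambda)\gen[[z]],
\]
and $\gen z^i$ has weight $-i$. The tangent space to $Q^-$ at this point has weights $\leq0$. So it lies in the image of $\gen[[z]]$, which is the tangent space to $\Gr^\lambda$. As $\Gr^\lambda$ is smooth over $\ZZ$, the immersion $\Gr^\lambda\to Q^-$ is open near $z^\lambda o$: first on fibers, and then on total spaces by flatness. The action of $G\times\Gm$ shows that it is open everywhere. Thus $Q^-=\coprod\Gr^\lambda$.

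(b) Take $\Gc=\on{Ker}\bigl(G(\Oc[z]/z^{b+b'})\to G\bigr)$. Let $R$ be an artinian local ring, $J^2=0$ and $R_0=R/J$. Let $(g,p)\in(\Gc\times Q^+)(R_0)$, and let $q\in Q(R)$ lift $gp$. We must lift $(g,p)$ to a point over $q$. After lifting $g$ and translating $q$, we may assume $g=1$.

We first lift $p$ to a point $p'\in\Gr(R)$ whose orbit map extends to $0$. The extended orbit map $\Ab^1_{R_0}\to\Gr$ of $p$ lands in any $U_\mu$ that contains the image of $0$. By (G2) it is given by an element $h(u,\zeta)\in G(R_0[u,\zeta])$, where $\zeta=z^{-1}$, such that
\[
h(u,0)=1,\qquad h(au,a^{-1}\zeta)=a^{-\mu}h(u,\zeta)a^\mu.
\]
By Lemma \ref{lem:lift}, $h$ has a lift to $R$ satisfying the second identity. Multiplying the lift by the inverse of its value at $\zeta=0$ restores the first. This gives $p'$.

Both $q$ and $p'$ lie in $U_\mu(R)$, and they agree modulo $J$. So $q=\xi p'$ with
\[
\xi\in\on{Ker}\bigl(G(R[z^{\pm1}])\to G(R_0[z^{\pm1}])\bigr)=\gen\otimes J[z^{\pm1}].
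\]
Write $\xi=\xi_+\xi_-$ with $\xi_+\in\gen\otimes zJ[z]$ and $\xi_-\in\gen\otimes J[z^{-1}]$. The point $\xi_+^{-1}q=\xi_-p'$ lies in $Q(R)$. Its orbit map $a\mapsto\xi_-(z/a)(a\cdot p')$ extends to $a=0$, and the extension lands in $Q$ because $Q$ is closed. So $(\xi_+,\xi_+^{-1}q)$ is the required point of $\Gc\times Q^+$. \qed

\paragraph{C. Proof in case (I).}
Locally on $X$ everything is pulled back from $\ZZ$. The ungraded case is an instance of (III). A grading is an action on $V[z]$ of the diagonalizable group $\Spec\ZZ[A]$, which commutes with $\Gm$ and normalizes $\Gc$. The graded pages form an open and closed part of its fixed locus. By Lemma \ref{lem:lift}, with $R$ trivially graded, taking fixed loci preserves smoothness of schemes and of morphisms. So (a) and (b) hold, with $\Gc$ replaced by its fixed subgroup. This subgroup is contracted, hence has connected fibers and preserves open and closed parts. \qed

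\section{Families of spectral sequences}\label{sec:families}

\paragraph{A. Links.}
For an $X$-scheme $T$ and $t\in\Oc(T)$, put
\[
\HH_t=\Spec_T\Oc[u,v]/(uv-t),\qquad \deg u=1,\quad\deg v=-1.
\]
A {\em $t$-link} in a $\Gm$-scheme $Y$ is an equivariant $X$-morphism $\phi:\HH_t\to Y$. Its {\em source} is $\phi(t,1)$ and its {\em target} is $\phi(1,t)$.

If $t$ is invertible, a link from $p$ to $p'$ exists exactly when $p=t\cdot p'$. If $T$ is the spectrum of a field, $t=0$ and $Y=Q$, it exists exactly when $H(p)=E(p')$. In both cases it is unique.

Let $\widetilde Y\to\Ab^1_X$ be the functor of pairs $(t,\phi)$. This is the interpolation of \cite{DG}, and it commutes with products. We prove what we need over our base.

\begin{lem}\label{lem:links}
Let $Y,Y'$ be separated $\Gm$-schemes of finite type over $X$, covered by stable affine open sets.

(a) $\widetilde Y$ is a scheme of finite type.

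(b) If the covering sets have no functions of negative degree, then the target and $t$ give an isomorphism $\widetilde Y\simeq Y\times\Ab^1$. If they have none of positive degree, the source and $t$ do so.

(c) If $f:Y\to Y'$ is equivariant and smooth, then $\widetilde f$ is smooth. If moreover $f$ is surjective, and surjective on fixed points, then $\widetilde f$ is surjective.
\end{lem}

\pf Let first $Y$ be affine. A link sends a function $f$ of degree $w$ to $c_fu^w$ if $w\geq0$, and to $c_fv^{-w}$ if $w\leq0$, with $c_f\in\Oc(T)$. For its source $p$ and target $p'$ we get
\begin{equation}\label{eq:cf}
\bigl(f(p),f(p')\bigr)=
\begin{cases}(t^wc_f,\ c_f),&w\geq0,\\ (c_f,\ t^{-w}c_f),&w\leq0.\end{cases}
\end{equation}
Choose homogeneous generators of $\Oc(Y)$. Each homogeneous relation gives one polynomial equation in $t$ and their $c_f$. This proves (a) and (b) for affine $Y$.

In general, landing in a stable open set $\Omega$ is an open condition on $T$, since closed stable subsets of $\HH_t$ have closed image in $T$. A link over a field lands in $\Omega$ as soon as $\Omega$ contains its target (if $t\neq0$) or the image of the node $u=v=0$ (if $t=0$). So the $\widetilde\Omega$ form an open cover, which proves (a). In the situation of (b), a covering set that contains the target, resp.\ the source, contains the image of the node, by uniqueness of limits. So (b) reduces to the affine case.

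Smoothness in (c) follows from Lemma \ref{lem:lift} with $R=\Oc(\HH_t)$. Surjectivity is clear where $t\neq0$. Over a geometric point $\Spec k$ with $t=0$, lift the image of the node to a fixed point of $Y$. By Lemma \ref{lem:lift} the link lifts successively over the rings $k[u,v]/(uv,u^n,v^n)$. Each graded component of these rings stabilizes as $n$ grows, so the lifts define a link in $Y$. \qed

\paragraph{B. The moduli stacks.}
The number of pages jumps in a family. We compensate by listing a page $p$ once for each integer in $(\lo(p),\hi(p)]$. Consider the open sets
\[
Q^{(j)}=\{p\in Q:\lo(p)<j\leq\hi(p)\}.
\]
Let $P_l^\sharp$ be the scheme of {\em chains}: pages $p_j\in Q^{(j)}$ for $1\leq j\leq l$, with $t_j$-links $\phi_j$ from $p_j$ to $p_{j+1}$ for $j<l$. The torus $\mathbb G_m^l$ acts by
\[
p_j\mapsto a_j\cdot p_j,\qquad t_j\mapsto a_ja_{j+1}^{-1}t_j,\qquad
\phi_j(u,v)\mapsto\phi_j(a_{j+1}u,a_j^{-1}v).
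\]

\begin{Defi}
Put $P_l=[P_l^\sharp/\mathbb G_m^l]$. The stack of spectral sequences of level $l$ is the closed substack $\Sc_l\subset P_l$ given by $p_l\in Q_l^-$. It is the disjoint union, over $|\lambda|=l$, of the stacks $\Sc_\lambda$ given by $p_l\in Q^-_\lambda$.
\end{Defi}

So a family over $T$ consists of line bundles $L_1,\dots,L_l$, maps $t_j:L_{j+1}\to L_j$, pages twisted by the $L_j$, and links between them. The definition commutes with any change of the base $X$.

\begin{prop}\label{prop:points}
Over any field, isomorphism classes of points of $\Sc_\lambda$ are in bijection with equivalence classes of spectral sequences of type $\lambda$. The automorphism group scheme of a point is the product of the stabilizers in $\Gm$ of its pages $p^\nu$.
\end{prop}

\pf Line bundles over a field are trivial. In a chain, omit $p_{j+1}$ whenever $t_j\neq0$. What remains is a spectral sequence. Conversely, for a spectral sequence of level $l$ the intervals $(\lo(p^\nu),\hi(p^\nu)]$ partition $\{1,\dots,l\}$. Put $p_j=p^\nu$ on the $\nu$th interval, $t_j=1$ inside an interval, and $t_j=0$ between intervals. These constructions are inverse up to the torus action. An automorphism $(a_j)$ is constant on each interval, where it is subject only to fixing $p^\nu$. \qed

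\paragraph{C. The case of complexes.}
Here the definition reduces to linear algebra. The conditions that appear are those of Osserman's linked Grassmannians \cite{Os}.

\begin{prop}\label{prop:linear}
In the case of complexes, let $\Gamma\in Q^{(j)}(T)$, $\Gamma'\in Q^{(j+1)}(T)$ and $t\in\Oc(T)$. There is at most one $t$-link from $\Gamma$ to $\Gamma'$. It exists if and only if
\begin{equation}\label{eq:linked}
(x,y)\in\Gamma'\Rightarrow(x,ty)\in\Gamma,\qquad
(x,y)\in\Gamma\Rightarrow(tx,y)\in\Gamma'.
\end{equation}
\end{prop}

\pf The statement is local on $T$, and clear where $t$ is invertible. At a point where $t=0$, write $H(\Gamma)=Z_1\oplus B_1$ and $E(\Gamma')=Z_2\oplus B_2$. Then \eqref{eq:linked} gives $B_1\subset B_2$ and $Z_2\subset Z_1$. As $\dim B_2\leq j\leq\dim B_1$, we get $H(\Gamma)=E(\Gamma')$. The existence of a link gives the same equality. So in either case $\Gamma$ and $\Gamma'$ lie, near this point, in a common chart \eqref{eq:chart} around this fixed page, and so does any link between them.

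Substitution turns \eqref{eq:linked} into
\[
\alpha'=\alpha,\quad\beta'=\beta,\quad\gamma'=t\gamma,\quad\delta=t\delta'.
\]
By \eqref{eq:cf} these equations are necessary for a link, and the link can only be $(\alpha,\beta,v\gamma,u\delta')$. If they hold, this map lands in $Q$ by \eqref{eq:product}, since $(\alpha,\beta,0,\delta')$ is a point of $Q^+$. \qed

\section{Spectral sequences via blowups}

\paragraph{A. Reminder on weighted blowups.}
Let $Y$ be a noetherian algebraic stack. Let $I_1\supset I_2\supset\cdots$ be ideals with $I_aI_b\subset I_{a+b}$, such that the algebra
\[
\mathcal R=\Oc_Y\bigl[t,\ I_wt^{-w}\ (w\geq1)\bigr]\subset\Oc_Y[t^{\pm1}]
\]
is finitely generated. Remove from $\Spec\mathcal R$ the common zeros of the $I_wt^{-w}$, and divide by $\Gm$. The result is the {\em weighted blowup} of $I_\bullet$, with {\em center} defined by $I_1$; see \cite{QR}. It is the stack-theoretic Proj of $\Oc_Y\oplus\bigoplus I_w$. It is proper over $Y$, has finite diagonalizable relative stabilizers, and is an isomorphism off the center. If $I_w=I_1^w$, it is the ordinary blowup.

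If $Y$ is tame with coarse space map $\pi$, then the blowup is tame, with coarse space $\on{Proj}\,\pi_*(\Oc_Y\oplus\bigoplus I_w)$. Indeed, \'etale locally on its coarse space, $Y$ is the quotient of an affine scheme by a finite linearly reductive group scheme \cite{AOV}, and one takes invariants.

\paragraph{B. Main results.}
Let $\Delta_j\subset\Sc_\lambda$ be the zero locus of $t_j$. It is the disjoint union of the loci $\Delta_\mu$, $|\mu|=j$, where $p_j$ has type $\mu$.

\begin{thm}\label{thm:main}
In each of the cases (I), (II), (III), let $\lambda$ be a type of level $l\geq1$.
\begin{enumerate}
\item[(a)] $\Sc_\lambda$ is a tame stack, smooth and proper over $X$, and its coarse space is projective over $X$.
\item[(b)] $\Delta_1,\dots,\Delta_{l-1}$ are smooth over $X$ and form a relative divisor with simple normal crossings. Its complement is $\PP C^\circ_\lambda$, which is dense in every fiber.
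\item[(c)] We have $P_1=\PP C$. The map $P_{l+1}\to P_l$ forgetting the last page is a weighted blowup with center $\Sc_l$, and $\Sc_l$ is the schematic closure of $\coprod_{|\mu|=l}\PP C^\circ_\mu$ in $P_l$. In the case of complexes it is the ordinary blowup of $\Sc_l$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:scheme}
In the case of complexes, $\Sc_\lambda$ is a smooth projective $X$-scheme. In case (I) it is a scheme if and only if all Jordan blocks of $\lambda$ have length at most $2$. In case (III) it is a scheme if and only if $\langle\alpha,\lambda\rangle\leq2$ for all roots $\alpha$.
\end{thm}

By Theorem \ref{thm:main}(b), enlarging $N$, $b$ or $b'$ does not change $\Sc_\lambda$: it gives a closed immersion which is an isomorphism on a schematically dense open set.

\begin{cor}\label{cor:KR}
Let $N=2$, $A=\ZZ$, and let $X$ be a smooth variety over an algebraically closed field of characteristic $0$. Then $\Sc_\rb$ is the compactification $\PP C_{X,\rb}^{(|\rb|)}(V)$ of \cite{KR}. In particular, $\overline{\PP C}_X(V)$ is the disjoint union of the $\Sc_\rb$ with $\rb$ maximal.
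\end{cor}

\pf Both towers start from $\PP C_X(V)$ and, at step $l$, blow up the closures of the strata with $|\rb|=l$. A maximal stratum has by then become a connected component. Such components are kept in $\overline{\PP C}_X(V)$, while our tower discards them; otherwise the towers agree. \qed

\vskip .2cm
The affine version in \cite{KR}, where $D^0$ may vanish and is not taken up to a scalar, is the total space of $L_1^{-1}$.

\paragraph{C. Inductive step: smoothness.}
Let $\Gc$ be as in Proposition \ref{prop:trans}.

\begin{prop}\label{prop:smooth}
The morphism
\[
(p_l,t_1,\dots,t_{l-1}):P_l^\sharp\longrightarrow[Q/\Gc]\times\Ab^{l-1}
\]
is smooth.
\end{prop}

\pf The group scheme $\widetilde\Gc$ over $\Ab^1$ acts on $\widetilde Q$. By Lemma \ref{lem:links}(b), the source map identifies it with $\Gc\times\Ab^1$. So $\Gc$ acts on $\widetilde Q$, fixing $t$, and the source map $\widetilde Q\to Q$ is equivariant. The target map is equivariant with respect to the target homomorphism $\widetilde\Gc\to\Gc\times\Ab^1$. We obtain morphisms
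\[
[Q/\Gc]\ \xleftarrow{\ \text{source}\ }\ [\widetilde Q/\Gc]\ \xrightarrow{\ \tau=(\text{target},\,t)\ }\ [Q/\Gc]\times\Ab^1.
\]

We claim that $\tau$ is smooth. The map $\Gc\times Q^+\to Q$ is smooth, surjective, and surjective on fixed points. By Lemma \ref{lem:links}(c), $\Gc\times\widetilde{Q^+}\to\widetilde Q$ is smooth and surjective. That is, $\widetilde{Q^+}\to[\widetilde Q/\Gc]$ is a smooth cover. By Lemma \ref{lem:links}(b), its composite with $\tau$ is the natural map
\[
Q^+\times\Ab^1\longrightarrow[Q/\Gc]\times\Ab^1.
\]
This is smooth by Proposition \ref{prop:trans}(b), and the claim follows.

Now argue by induction on $l$. The scheme $P_1^\sharp$ is open in $Q$. The scheme $P_{l+1}^\sharp$ is open in
\[
P_l^\sharp\times_Q\widetilde Q\ =\ P_l^\sharp\times_{[Q/\Gc]}[\widetilde Q/\Gc].
\]
By the inductive hypothesis and base change, this is smooth over $[\widetilde Q/\Gc]\times\Ab^{l-1}$. It remains to compose with $\tau$. \qed

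\paragraph{D. Proof of Theorem \ref{thm:main}.}
Pull back the morphism of Proposition \ref{prop:smooth} to $[Q^-_\lambda/\Gc]$, which is smooth over $X$ by Proposition \ref{prop:trans}(a). We find that the preimage of $\Sc_\lambda$ in $P_l^\sharp$ is smooth over $\Ab^{l-1}_X$ via $(t_1,\dots,t_{l-1})$. This gives the smoothness of $\Sc_\lambda$, the normal crossings, and the density of the complement of the boundary, both schematically and in fibers.

Where all $t_j$ are invertible, a chain is determined up to the torus by $p_1$. So this part of $P_l$ is the open substack $\{\hi\geq l\}$ of $\PP C$, and it meets $\Sc_\lambda$ in $\PP C^\circ_\lambda$. This proves (b), the equality $P_1=\PP C$, and the description of $\Sc_l$ as a closure.

We turn to the blowup. On a chart $\Omega$ of level $l$, let $J_w$ be the ideal generated by the homogeneous functions of degree $\geq w$. These ideals agree on overlaps, which are obtained by inverting functions of degree $0$. They are trivial off $Q_l^-$. So they define ideals on $Q^{(l)}$, which we pull back by $p_l$ to ideals $I_w$ on $P_l$. The ideal $I_1$ is that of $\Sc_l$.

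At a point of $P_{l+1}^\sharp$ where $t_l=0$ we have
\[
l\leq\hi(p_l)=\lo(p_{l+1})\leq l.
\]
This has two consequences. First, $t_l$ is invertible over $P_l-\Sc_l$, and $P_{l+1}\to P_l$ is an isomorphism there. Second, if $p_l$ lies in a chart $\Omega$ of level $l$, then so does the whole link $\phi_l$.

Let $U=\Spec R\subset P_l^\sharp$ be open, with $p_l(U)\subset\Omega$, and write $U\times_\Omega\widetilde\Omega=\Spec R'$. By \eqref{eq:cf}, $R'$ is generated over $R[t]$ by the $c_f$ with $\deg f>0$, and $t^{\deg f}c_f=f(p_l)$. Also $R'[t^{-1}]=R[t^{\pm1}]$. Therefore the quotient of $R'$ by its $t$-power torsion is $R[t,I_wt^{-w}]$.

The preimage of $U$ in $P^\sharp_{l+1}$ is the open subset of $\Spec R'$ where the target has $\hi>l$, that is, where one of these $c_f$ is nonzero. On this subset $t$ is not a zero divisor, by Proposition \ref{prop:smooth} for $l+1$. The last factor of $\mathbb G_m^{l+1}$ acts through the grading by powers of $t$. So $P_{l+1}$ is the weighted blowup of $I_\bullet$. For complexes, the generators of positive degree in \eqref{eq:chart} have degree $1$, so $I_w=I_1^w$. This proves (c).

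Finally, $P_1$ is a stack-theoretic Proj over $X$. By part A and induction, each $P_l$ is tame and proper with projective coarse space. The same then holds for its closed substack $\Sc_\lambda$. This completes (a). \qed

\paragraph{E. Proof of Theorem \ref{thm:scheme}.}
For complexes, $\PP C$ is a projective scheme and the blowups are ordinary. In general, by Theorem \ref{thm:main}(a) and Proposition \ref{prop:points}, $\Sc_\lambda$ is a scheme exactly when all pages of its geometric points have trivial stabilizers. We work over an algebraically closed field.

{\sl Case (I).} The condition $z^2M=0$ holds for a page $p$ if and only if it holds for $H(p)$, and it passes from $p$ to $E(p)$. So if all blocks of $\lambda$ have length at most $2$, every page is a page of complexes. Its stabilizer is trivial by \eqref{eq:chart}.

Suppose instead that a module $M$ of type $\lambda$ has a block of length at least $3$, with generator $e$. Choose a graded map $\iota:V\to M$ whose image is spanned by $z^2e$ and the generators of the blocks. It defines a page $p$ of type $\lambda$. This page is not fixed, since $\iota(V)\cap zM\neq0$. It is fixed by $\boldsymbol\mu_2\subset\Gm$, since $\iota(V)$ involves only even powers of $z$ in the Jordan basis. In particular $p\notin C$, so $E(p)\neq o$.

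Write $M'=V[z]/E(p)$ and lift the surjection $V\to M'/zM'$ to a graded isomorphism $V\to M'$. This defines $D\in C-o$ with $H(D)=E(p)$. Then $(D,p)$ is a point of $\Sc_\lambda$ with nontrivial automorphisms.

{\sl Case (III).} By (G3), the pages with $H(p)=z^\mu o$ form a linear representation of $\Gm$ with weights $-i$, $1\leq i<\langle\alpha,\mu\rangle$. The pages of a spectral sequence of type $\lambda$ have types $\mu\leq\lambda$, since $E(p)$ lies in the closure of the orbit of $p$. Such $\mu$ lie in the convex hull of the Weyl orbit of $\lambda$. So if $\langle\alpha,\lambda\rangle\leq2$ for all $\alpha$, only the weight $-1$ occurs, and the stabilizers are trivial.

If some $\langle\alpha,\lambda\rangle\geq3$, there is a page of type $\lambda$ with stabilizer $\boldsymbol\mu_2$. We prolong it backwards. A nonzero element of the coroot lattice pairs with some root to at least $2$, so every fixed page other than $o$ is $H(p)$ for a page $p$ that is not fixed. The level drops at each step. We therefore reach $o$ and obtain a point of $\Sc_\lambda$ with nontrivial automorphisms. \qed

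\section{Limits and enumerative invariants}\label{sec:enum}

In this section we consider the case of complexes.

\paragraph{A. Bockstein spectral sequences.}
For analytic families over $\mathbb C$, the next statement is described in \cite[\S0C]{KR}. It now applies to $\ZZ_p$ as well.

\begin{prop}\label{prop:Bockstein}
Let $R$ be a discrete valuation ring with uniformizer $\pi$. Let $D\neq0$ be a differential, possibly self-dual, on a graded free $R$-module $V$. Let $\rb$ be its generic type and $\pi^{a_1},\dots,\pi^{a_l}$ its nonzero elementary divisors, with $a_1\leq\dots\leq a_l$. Then the $R$-point of $\Sc_\rb$ extending $D$ has $\on{ord}(t_j)=a_{j+1}-a_j$. Its reduction is the Bockstein spectral sequence of $(V,D)$, with the zero differentials omitted.
\end{prop}

\pf Put $\Gamma_j=\{(x,y):Dx=\pi^{a_j}y\}$ and $t_j=\pi^{a_{j+1}-a_j}$. Each $\Gamma_j$ is saturated, and it is a page because its generic fiber is. The conditions \eqref{eq:linked} are immediate. The Smith form of $D$ shows that the reduction of $\Gamma_j$ has
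\[
\lo=\#\{i:a_i<a_j\}<j\leq\#\{i:a_i\leq a_j\}=\hi.
\]
So we have an $R$-point of $P_l$. It lies in the closed subscheme $\Sc_\rb$ because its generic point does. The reduction of $\Gamma_j$ is the relation $\bar x\mapsto\overline{\pi^{-a_j}Dx}$, which defines the $a_j$th Bockstein differential. The other Bockstein differentials vanish. \qed

\paragraph{B. Betti numbers.}
Without duality let $\Theta=A$. With duality let $\Theta$ be the set of orbits of $i\mapsto c-1-i$. For $\theta\in\Theta$ write $r_\theta$ for the common value of the $r_i$ with $i\in\theta$, and omit those $\theta$ with $r_\theta=0$.

If $\theta=\{i\}$ is a one-point orbit of a duality, put $e_\theta=1$. In this case let $g_\theta(s)$ be the number of invertible symmetric (if $\eta_i=+$) or alternating (if $\eta_i=-$) matrices of size $s$ over $\FF_q$. Otherwise put $e_\theta=2$ and $g_\theta(s)=|GL_s(\FF_q)|$. All these are polynomials in $q$ \cite{MW}. Set
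\[
[s]!=\prod_{i=1}^s\frac{q^i-1}{q-1},\qquad
\Phi_\theta(x)=\sum_{s\geq0}\frac{g_\theta(s)}{[s]!^{\,e_\theta}}\,x^s,
\]
and write $\mathsf P(Y)=\sum b_{2i}(Y)q^i$.

\begin{thm}
Over $\mathbb C$, the odd Betti numbers of $\Sc_\rb$ vanish, and
\[
\mathsf P(\Sc_\rb)=\mathsf P(F_\rb)\cdot\prod_\theta[r_\theta]!^{\,e_\theta}\cdot
\Bigl(\text{coefficient of }\prod_\theta x_\theta^{r_\theta}\text{ in }
\frac{q-1}{q-\prod_\theta\Phi_\theta(x_\theta)}\Bigr).
\]
\end{thm}

\pf Choose a split model of $V$ and its duality over $\ZZ[1/2]$. By Theorem \ref{thm:scheme}, smooth proper base change and the Weil conjectures, it suffices to show that the right side counts $\FF_q$-points. The variety $F_\rb$ has $\mathsf P(F_\rb)$ points.

By Proposition \ref{prop:points}, a point with abutment $Z\oplus B\in F_\rb(\FF_q)$ is given by the following data. First, an ordered decomposition $\rb=\sbf^0+\dots+\sbf^k$ into nonzero vectors. Second, graded flags in $V/Z$ and in $B$ with these steps. Third, for each step, an isomorphism between the corresponding quotients, up to a scalar. With a duality, the first flag is dual to the second and the isomorphisms are self-dual. So one decomposition contributes
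\[
\prod_\theta[r_\theta]!^{\,e_\theta}\ \prod_{\nu=0}^k\Bigl(\frac1{q-1}\prod_\theta\frac{g_\theta(s^\nu_\theta)}{[s^\nu_\theta]!^{\,e_\theta}}\Bigr).
\]
Summing over decompositions gives the geometric series in $(\prod\Phi_\theta-1)/(q-1)$. \qed

\paragraph{C. Characteristic numbers.}
Let $A=\ZZ$, without duality, and let $X$ be the spectrum of any field $k$. Put $l=|\rb|$, $d=\dim\Sc_\rb$, $h_i=n_i-r_i-r_{i-1}$ and $\psi_j=c_1(L_j)$. Then $\psi_1$ is the hyperplane class and $[\Delta_j]=\psi_j-\psi_{j+1}$.

The $j\times j$ minors of $D$ generate the line bundle $L_1\otimes\dots\otimes L_j$. Indeed, along an arc as in Proposition \ref{prop:Bockstein} with $a_1=0$, their least order is $a_1+\dots+a_j$, which is the order of $\prod_{i<j}t_i^{j-i}$. Since $\Sc_\rb$ is smooth, the minors divided by this monomial are regular and have no common zero. So the classes $\psi_1+\dots+\psi_j$ are the analogs of Schubert's characteristic conditions on collineations. The next formula determines all their intersection numbers.

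Denote the coordinates in $\mathbb R^l$ by $x^i_a$, $1\leq a\leq r_i$, and put
\[
\rho(x)=\prod_i\frac{\prod_{a<b}(x^i_a-x^i_b)^2\ \prod_a(x^i_a)^{h_i+h_{i+1}}\ \prod_{a,b}(x^i_a+x^{i+1}_b)}{\prod_{s=h_i}^{n_i-1}s!}.
\]

\begin{thm}
Let $v_1\geq\dots\geq v_l\geq0$ be integers, and let $\Pi(v)\subset\mathbb R^l$ be the convex hull of the permutations of $v$. Then
\[
\int_{\Sc_\rb}(v_1\psi_1+\dots+v_l\psi_l)^d=\frac{d!}{\prod_ir_i!}\int_{\Pi(v)}\rho(x)\,dx,
\]
where $dx$ is Lebesgue measure in any $l-1$ of the coordinates.
\end{thm}

\pf Since $\Sc_\rb$ and the $L_j$ come from a smooth projective scheme over $\ZZ$, we may take $k=\mathbb C$. We follow Brion's method for spherical varieties \cite{Br}.

By De Concini and Strickland \cite{DS}, the closure $C_\rb$ of $C^\circ_\rb$ is normal. Its coordinate ring is the multiplicity-free sum of irreducible $\prod GL(V^i)$-modules $R_x$, indexed by tuples $x=(x^i)$ of partitions with at most $r_i$ parts. The highest weight of $R_x$ for $GL(V^i)$ is
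\[
(x^i_1,\dots,x^i_{r_i},\,0^{h_i},\,-x^{i-1}_{r_{i-1}},\dots,-x^{i-1}_1).
\]
Its highest vector is a product of minors, with one $e\times e$ minor of $D_i$ for each column of length $e$ in $x^i$.

The boundary divisors are the $\Delta_\sbf$ with $0<\sbf<\rb$. Each has a dense orbit, formed by spectral sequences with two pages. By Proposition \ref{prop:Bockstein}, it is crossed transversally by the arc $D'+\pi D''$, where $D'$ and $D''$ have types $\sbf$ and $\rb-\sbf$ and act on complementary summands. The order of vanishing along $\Delta_\sbf$ is invariant, hence constant on the nonzero vectors of an irreducible module. It is therefore $\max(e-s_i,0)$ on the $e\times e$ minors of $D_i$, and $\sum_i\sum_{a>s_i}x^i_a$ on $R_x$.

The line bundle $\mathcal L=\bigotimes L_j^{v_j}$ has class
\[
\Bigl(\sum_jv_j\Bigr)\psi_1-\sum_\sbf\Bigl(\sum_{j>|\sbf|}v_j\Bigr)[\Delta_\sbf].
\]
By normality of $C_\rb$, the space $H^0(\mathcal L)$ is the sum of the $R_x$ with
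\[
\sum_{i,a}x^i_a=\sum_jv_j,\qquad
\sum_i\sum_{a>s_i}x^i_a\ \geq\ \sum_{j>|\sbf|}v_j\quad\text{for all }\sbf.
\]
For tuples of partitions these are exactly the inequalities defining $\Pi(v)$.

By Weyl's formula, $\dim R_x$ is a polynomial in $x$ with leading form $\rho$, of degree $d-l+1$. Hence $h^0(\mathcal L^n)/n^d$ tends to the integral of $\rho$ over the part of $\Pi(v)$ where each $x^i$ is decreasing. By symmetry this is $1/\prod r_i!$ times the integral over $\Pi(v)$. Finally $\mathcal L$ is globally generated, so the limit equals $c_1(\mathcal L)^d/d!$. \qed

\begin{thebibliography}{ORSW}

\bibitem[AOV]{AOV} D. Abramovich, M. Olsson, A. Vistoli. Tame stacks in positive characteristic. {\em Ann. Inst. Fourier} 58 (2008).

\bibitem[Br]{Br} M. Brion. Groupe de Picard et nombres caract\'eristiques des vari\'et\'es sph\'eriques. {\em Duke Math. J.} 58 (1989).

\bibitem[DG]{DG} V. Drinfeld, D. Gaitsgory. On a theorem of Braden. {\em Transform. Groups} 19 (2014).

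\bibitem[DS]{DS} C. De Concini, E. Strickland. On the variety of complexes. {\em Adv. Math.} 41 (1981).

\bibitem[Fa]{Fa} G. Faltings. Algebraic loop groups and moduli spaces of bundles. {\em J. Eur. Math. Soc.} 5 (2003).

\bibitem[HLR]{HLR} T. Haines, J. Louren\c co, T. Richarz. On the normality of Schubert varieties: remaining cases in positive characteristic. {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 57 (2024).

\bibitem[Kn]{Kn} A. Knutson. Stable map quotients (and orbifold log resolutions) of Richardson varieties. arXiv:2505.09905.

\bibitem[KR]{KR} M. Kapranov, E. Routis. Complete complexes and spectral sequences. arXiv:1702.00120.

\bibitem[La]{La} D. Laksov. Complete linear maps. {\em Ark. Mat.} 26 (1988).

\bibitem[Lu]{Lu} G. Lusztig. Green polynomials and singularities of unipotent classes. {\em Adv. Math.} 42 (1981).

\bibitem[MW]{MW} J. MacWilliams. Orthogonal matrices over finite fields. {\em Amer. Math. Monthly} 76 (1969).

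\bibitem[Ne]{Ne} Yu. Neretin. Hinges and the Study--Semple--Satake--Furstenberg--De Concini--Procesi--Oshima boundary. In: {\em Kirillov's Seminar on Representation Theory}, Amer. Math. Soc., 1998.

\bibitem[ORSW]{ORSW} G. Occhetta, E. Romano, L. Sol\'a Conde, J. Wi\'sniewski. Chow quotients of $\mathbb C^*$-actions. Preprint, 2023.

\bibitem[Os]{Os} B. Osserman. A limit linear series moduli scheme. {\em Ann. Inst. Fourier} 56 (2006).

\bibitem[QR]{QR} M. H. Quek, D. Rydh. Weighted blow-ups. Preprint.

\bibitem[RS]{RS} T. Richarz, J. Scholbach. The intersection motive of the moduli stack of shtukas. {\em Forum Math. Sigma} 8 (2020).

\bibitem[Th]{Th} M. Thaddeus. Complete collineations revisited. {\em Math. Ann.} 315 (1999).

\bibitem[TK]{TK} A. Thorup, S. Kleiman. Complete bilinear forms. In: {\em Algebraic Geometry, Sundance 1986}, Lecture Notes in Math. 1311, Springer, 1988.

\bibitem[Va]{Va} I. Vainsencher. Complete collineations and blowing up determinantal ideals. {\em Math. Ann.} 267 (1984).

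\end{thebibliography}
\end{document}
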